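\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Polar sets and capacity for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\noindent{\bf Abstract:} We determine for which $m>1$ the polar sets of the
equation $u_t=\Delta u^m$ have zero capacity. They do if $1<m\le3$, and the
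compact polar sets are then exactly those of the heat equation. If $m>3$, a
solution with an integrable right-hand side can be infinite on a compact set of
positive capacity. The threshold comes from a sharp linear inequality:
multiplying the diffusion coefficient by $A\ge1$ lowers thermal capacity by at
most a factor $C\sqrt A$.

\section{Introduction and main results}

One of the first questions in any potential theory is how large the set can be
on which a supersolution is infinite. For the Laplace and heat operators these
polar sets are the sets of capacity zero; see Doob \cite{Do} and Watson
\cite{Wa}. Lanconelli \cite{La} showed that the null sets of thermal capacity do
not depend on the diffusion coefficient, and Pierre \cite{Pi} described them
through Sobolev spaces. For the degenerate $p$-parabolic equation, Kinnunen,
Korte, Kuusi and Parviainen \cite{KKKP} proved that polar sets have zero
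capacity, and Avelin and Saari \cite{AS} obtained a converse. We also mention
\cite{AP} for the recent Wiener criterion in that setting.

Here we take up this question for the porous medium equation
\begin{equation}\label{pme}
u_t-\Delta u^m=0,\qquad u\ge0,\quad m>1,\quad (x,t)\in\R^n\times\R,\quad n\ge2 .
\end{equation}
Its unbounded supersolutions were studied in \cite{KL,KLLP}, upper bounds by
Riesz potentials were found in \cite{LS,BDG}, and its capacity was introduced by
Avelin and Lukkari \cite{AL}. To our knowledge, whether polar sets have zero
capacity has remained open for every $m>1$. The answer turns out to depend
on $m$.

A function $u\ge0$ is a \emph{weak supersolution} if $u^m$ and $\nabla u^m$ are
locally square integrable and $u_t-\Delta u^m$ is a nonnegative measure, the
Riesz measure of $u$. A function $u:D\to[0,\infty]$ on an open set
$D\subset\R^{n+1}$ is \emph{$m$-supercaloric} if it is lower semicontinuous, is
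finite on a dense set, and has the following property: on every smooth cylinder
compactly contained in $D$, it lies above each continuous weak solution that it
dominates on the parabolic boundary.

A compact set $K$ is \emph{$m$-polar} if there are an open set $D\supset K$ and
an $m$-supercaloric $u\in L^m_\loc(D)$ with $u=\infty$ on $K$. The integrability
condition is what makes $u_t-\Delta u^m$ a distribution. It singles out the
Barenblatt class of \cite{KLLP}, where it is shown that the remaining
$m$-supercaloric functions in a cylinder blow up along a whole time slice.

Fix a smooth bounded domain $\Omega\subset\R^n$. The capacity of \cite{AL} is
defined, for compact $K\subset\Omega\times(0,\infty)$, by
\begin{equation}
\Cp_m(K)=\sup\{\mu(K):\ \mu\ge0,\ \supp\mu\subset K,\ 0\le u_\mu\le1\}.
\end{equation}
Here $u_\mu$ is a weak supersolution in $\Omega\times(0,\infty)$ with Riesz
measure $\mu$ and zero initial and lateral values.

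For $a>0$ let $\Gamma_a(x,t)=(4\pi at)^{-n/2}e^{-|x|^2/(4at)}$ if $t>0$, and
$\Gamma_a(x,t)=0$ otherwise. Write $\Gamma_a\nu=\Gamma_a*\nu$. The capacity
associated with $\partial_t-a\Delta$ is
\begin{equation}
\cp_a(K)=\sup\{\nu(K):\ \nu\ge0,\ \supp\nu\subset K,\ \Gamma_a\nu\le1\},
\end{equation}
and $\cp=\cp_1$ is the thermal capacity. Our main result reads as follows.

\begin{theorem}\label{main}
Let $m>1$.
\begin{enumerate}
\item[\rm(i)] A compact set $K\subset\Omega\times(0,\infty)$ satisfies
$\Cp_m(K)=0$ if and only if $\cp(K)=0$. Every compact set with $\cp(K)=0$ is
$m$-polar.
\item[\rm(ii)] If $m\le3$, every $m$-polar compact set has $\cp(K)=0$.
\item[\rm(iii)] If $m>3$, there are a compact set $K$ with $\cp(K)>0$ and a
positive $m$-supercaloric function $u\in L^m_\loc(\R^{n+1})$ such that
$u_t-\Delta u^m\in L^1(\R^{n+1})$ and $u=\infty$ on $K$.
\end{enumerate}
\end{theorem}

Thus the analogue of the theorem of \cite{KKKP} holds exactly when $m\le3$. For
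$m>3$ we give a necessary condition for polarity (Proposition \ref{level}), but
no complete description of the polar sets.

Where $u$ is of size $\lambda$, equation \eqref{pme} diffuses with coefficient
about $\lambda^{m-1}$. The exponent $3$ is explained by the next theorem, which
concerns the heat equation alone.

\begin{theorem}\label{lin}
There is $c=c(n)>0$ such that for all compact $K\subset\R^{n+1}$ and all $A\ge1$,
\begin{equation}\label{half}
\cp_A(K)\ge cA^{-1/2}\cp(K).
\end{equation}
If $\cp(K)>0$, then $A^{1/2}\cp_A(K)\to\infty$ as $A\to\infty$. For each
$\gamma<1/2$ there is a compact set $K$ with $\cp(K)>0$ and
$A^\gamma\cp_A(K)\to0$.
\end{theorem}

The comparisons in \cite{La,Pi}, and the one used in \cite{JKL}, have constants
that depend on $A$. A direct comparison of energies gives the factor $A^{-1}$ in
\eqref{half}, and this would prove Theorem \ref{main}(ii) only for $m\le2$.

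Parts of our argument resemble the proof of Wiener's criterion by Evans and Gariepy
\cite{EG}, as carried over to degenerate operators by Hu and Tang \cite{HT}.
There one pairs the equation with a backward equilibrium potential, and uses
two-sided Gaussian bounds adapted to the degeneracy to sum contributions from
successive scales. In \cite{HT} the degeneracy is a given weight. Here it is
$u^{m-1}$, and we apply similar devices separately on each band
$\lambda<u<2\lambda$.

Several ideas are borrowed. The truncation estimates are in the spirit of
\cite{BG,PPP}. The bound for a perimeter by a gradient term and a potential term
in Section 3 is the Modica--Mortola trick \cite{Mo}. The random dyadic systems
are those of Nazarov, Treil and Volberg, in the form used in \cite{Hy}. For
Cantor sets of critical parabolic dimension see \cite{TW}.

Section 2 recalls the linear theory. Section 3 contains a dyadic energy
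inequality, from which Section 4 derives the lower bounds in Theorem \ref{lin}.
Section 5 treats potentials for \eqref{pme}, and Section 6 constructs the
example. The proofs of the two theorems are completed in Section 7.

The letters $C$ and $c$ stand for positive constants that may change at each
occurrence. Measures called $\nu$ are nonnegative, finite and compactly
supported, and $\|\nu\|$ is the total mass.

\section{Fundamental solutions, capacities and energy}

Write $\Gamma_a^*\nu(\zeta)=\int\Gamma_a(z-\zeta)\,d\nu(z)$ for the backward
potential. We use three known facts.

\begin{enumerate}
\item[(L1)] The capacity $\cp_a$ is monotone and continuous along decreasing
sequences of compact sets. It is unchanged if $\Gamma_a\nu$ is replaced by
$\Gamma_a^*\nu$ in its definition. A compact set $K$ carries a measure of mass
$\cp_a(K)$ whose backward potential is at most $1$ everywhere and equals $1$ in
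the interior of $K$. See \cite{Do,Wa} for $a=1$; the general case follows by
rescaling time.
\item[(L2)] The compact null sets of $\cp_a$ do not depend on $a$, and they have
Lebesgue measure zero \cite{La,Pi}.
\item[(L3)] If $A\le B(x,t)\le\Lambda A$, the fundamental solution $\Gamma^B$ of
$\partial_t-\dv(B\nabla\,\cdot\,)$ satisfies
\begin{equation}\label{aronson}
C^{-1}\Gamma_{A/C}(z-\zeta)\le\Gamma^B(z,\zeta)\le C\,\Gamma_{CA}(z-\zeta),
\qquad C=C(n,\Lambda).
\end{equation}
This is Aronson's theorem \cite{Ar} after rescaling time.
\end{enumerate}

Mollifying the measures given by (L1) for small compact neighbourhoods of $K$, we
obtain the following lemma.

\begin{lemma}\label{cut}
Let $\cp(K)=0$ and $a>0$. There are nonnegative $h_j\in C_c^\infty(\R^{n+1})$,
with supports shrinking to $K$ and $\iint h_j\to0$, such that
$\Gamma_a^*h_j\le1$ everywhere and $\Gamma_a^*h_j=1$ near $K$.
\end{lemma}

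Define the energy
\begin{equation}
J_a(\nu)=(2\pi)^{-n-1}\iint\frac{a|\xi|^2}{\tau^2+a^2|\xi|^4}\,
|\widehat\nu(\xi,\tau)|^2\,d\xi\,d\tau .
\end{equation}
For $g\in C_c^\infty$, Plancherel's theorem and the energy identity give
\begin{equation}\label{energy}
J_a(g)=a\iint|\nabla\Gamma_ag|^2=a\iint|\nabla\Gamma_a^*g|^2
=\iint g\,\Gamma_ag=\iint g\,\Gamma_a^*g .
\end{equation}

\begin{lemma}\label{encap}
{\rm(a)} If $\Gamma_a\nu\le1$, then $J_a(\nu)\le\|\nu\|$.

{\rm(b)} If $\nu\ne0$ is supported in $K$, then
$\cp_a(K)\ge\|\nu\|^2/(4J_a(\nu))$.
\end{lemma}

\begin{proof}
Let $g$ be a mollification of $\nu$ at scale $\ep$. In case (a) we have
$\Gamma_ag\le1$, so $J_a(g)\le\|\nu\|$, and Fatou's lemma applies.

For (b), assume $J_a(\nu)<\infty$. Put $M=2J_a(\nu)/\|\nu\|$ and
$F=\supp g\cap\{\Gamma_ag\le M\}$. Since $J_a(g)\le J_a(\nu)$, Chebyshev's
inequality gives $\iint_Fg\ge\|\nu\|/2$. The potential $\Gamma_a(g\one_F)$ is
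continuous, is at most $M$ on $F$, solves the homogeneous equation off $F$, and
vanishes at infinity. It is therefore at most $M$ everywhere. Hence the closed
$\ep$-neighbourhood of $K$ has capacity at least $\|\nu\|/(2M)$. Let $\ep\to0$
and use (L1).
\end{proof}

\section{A dyadic energy inequality}

Let $\D=\bigcup_{j\in\mathbb Z}\D_j$ be a dyadic system on the time axis. This
means that $\D_j$ is a partition of $\R$ into half-open intervals of length
$\kappa2^{-j}$, and that each $I\in\D_j$ is the union of two children
$I',I''\in\D_{j+1}$. For $I\in\D$ let $\nu_I$ be the measure on $\R^n$ given by
$\nu_I(E)=\nu(E\times I)$. Write $P_T=e^{T\Delta}$ and, with norms and inner
products in $L^2(\R^n)$, set
\begin{equation}
V_a=\sum_{I\in\D}\Big(\|P_{a|I|/2}\nu_I\|_2^2-\|P_{a|I|}\nu_I\|_2^2\Big),\qquad
O_a=\sum_{I\in\D}\big\langle P_{a|I|/2}\nu_{I'},P_{a|I|/2}\nu_{I''}\big\rangle .
\end{equation}
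All the terms are nonnegative.

\begin{proposition}\label{dyadic}
Suppose that $V_1<\infty$. Then $V_A\le C(n)A^{1/2}V_1$ for $A\ge1$, and
$A^{-1/2}V_A\to0$ as $A\to\infty$.
\end{proposition}

The idea is that, at most places, one child of an interval carries nearly all of
its mass. The cost of shifting by a distance $\sqrt{A|I|}$ is then governed by the
perimeter of the region where a given child dominates. It therefore grows
linearly in the shift, and not quadratically.

\begin{proof}
\emph{Step 1: a telescoping identity.} Put
$H_{a,j}=\sum_{I\in\D_j}\|P_{a|I|}\nu_I\|_2^2$. Let $V_{a,j}$ and $O_{a,j}$ be the
parts of $V_a$ and $O_a$ coming from $\D_j$. Since $\nu_I=\nu_{I'}+\nu_{I''}$, we
have $H_{a,j+1}-H_{a,j}=V_{a,j}-2O_{a,j}$. Moreover
\begin{equation}\label{large}
H_{a,j}\le C(a\kappa2^{-j})^{-n/2}\|\nu\|^2 ,
\end{equation}
which tends to $0$ as $j\to-\infty$. Hence
$H_{a,j}+2\sum_{i<j}O_{a,i}=\sum_{i<j}V_{a,i}$. As $H_{A,j}\le H_{1,j}$, it
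follows that
\begin{equation}\label{tele}
2O_1\le V_1,\qquad V_A\le2O_A+V_1 .
\end{equation}

Set $f_I=P_{|I|}\nu_I$ and $d_I=f_{I'}+f_{I''}-f_I=(P_{|I|/2}-P_{|I|})\nu_I$, and
define\[
c_I=f_{I'}f_{I''}+d_I^2+|I|\big(|\nabla f_I|^2+|\nabla f_{I'}|^2+|\nabla f_{I''}|^2\big).
\]
For $p\ge0$, both $(e^{-p/2}-e^{-p})^2$ and $pe^{-2p}$ are at most
$e^{-p}-e^{-2p}$. So Plancherel's theorem and \eqref{tele} give
\begin{equation}\label{cost}
\sum_{I\in\D}\int c_I\,dx\le5V_1 .
\end{equation}

\emph{Step 2: reduction to shifts.} Let $Z$ be a standard Gaussian vector in
$\R^n$ and let $y_I=2\sqrt{(A-1)|I|}\,Z$. The term of $O_A$ with index $I$ equals
\[
\langle f_{I'},P_{(A-1)|I|}f_{I''}\rangle
=\E\int f_{I'}(x)f_{I''}(x+y)\,dx,\qquad y=y_{I'} .
\]
If $f_{I'}(x+y)\ge f_{I'}(x)/2$, the integrand is at most
$2(f_{I'}f_{I''})(x+y)$. If $f_{I''}(x)\ge f_{I''}(x+y)/2$, it is at most
$2(f_{I'}f_{I''})(x)$. In the remaining case we bound it by
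$f_{I'}(x)^2+f_{I''}(x+y)^2$. Since $Z$ is symmetric,
\begin{equation}\label{shift}
O_A\le4O_1+\E\sum_{I\in\D}\int_{X_I}f_I^2\,dx,\qquad
X_I=\{x:\ f_I(x+y_I)<f_I(x)/2\}.
\end{equation}
From now on we consider only intervals with $\nu_I\ne0$. For these, $f_I$ is
smooth and positive.

\emph{Step 3: dominant intervals.} Let $I_0=I$, let $I_{l+1}$ be the parent of
$I_l$, and let $I^*$ be the sibling of $I$. Put $e_I=f_{I^*}+|d_{I_1}|$ and
$\rho_I=e_I/f_I$. Then $|f_{I_1}-f_I|\le e_I$, and
\begin{equation}\label{ef}
\min(e_I,f_I)^2\le2c_{I_1},\qquad
|\nabla e_I|+|\nabla f_I|\le C\big(c_{I_1}/|I|\big)^{1/2}\quad\text{a.e.}
\end{equation}
Let $\ep_l=\frac1{40}(l+1)^{-2}$. We say that $I$ is \emph{$l$-dominant at $x$}
if $\rho_{I_i}(x)<\ep_i$ for all $i<l$. This notion has two properties.
\begin{enumerate}
\item[(D1)] If $I$ is $l$-dominant at $x$, then
$0.9\le f_{I_i}(x)/f_I(x)\le1.1$ for all $i\le l$.
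\item[(D2)] Given $x$, $l$ and $J\in\D$, at most one $I$ with $I_l=J$ is
$l$-dominant at $x$.
\end{enumerate}
The first holds because $\sum\ep_l<1/20$. The second holds because $\rho_I<1$
forces $f_I>f_{I^*}$.

Choose $L\ge1$ with $2^{L-1}\le A<2^L$. With $\chi(s)=\min\{1,(2-2s)_+\}$, define
the locally Lipschitz function
\[
\pi_I=\prod_{l<L}\chi(\rho_{I_l}/\ep_l).
\]
It is positive exactly where $I$ is $L$-dominant. By \eqref{ef},
\begin{equation}\label{bad}
f_{I_l}\le C\ep_l^{-1}c_{I_{l+1}}^{1/2}\quad\text{wherever }\rho_{I_l}\ge\ep_l/2 .
\end{equation}

Suppose that $\pi_I(x)<1$, and let $l<L$ be the first index with
$\rho_{I_l}(x)>\ep_l/2$. Then $I$ is $l$-dominant at $x$, so
$f_I(x)^2\le C\ep_l^{-2}c_{I_{l+1}}(x)$ by (D1) and \eqref{bad}. By (D2), given
$x$, $l$ and $I_{l+1}$, there are at most two such $I$. Thus \eqref{cost} yields
\begin{equation}\label{one}
\sum_I\int_{\{\pi_I<1\}}f_I^2\,dx\le CL^5V_1 .
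\end{equation}

Next we bound $\nabla\pi_I$, which vanishes a.e.\ on $\{\pi_I=0\}$. The $l$-th
factor of $\pi_I$ varies only where $\ep_l/2\le\rho_{I_l}\le\ep_l$. There,
\eqref{ef} and \eqref{bad} give
\[
f_{I_l}^2|\nabla\rho_{I_l}|\le f_{I_l}\big(|\nabla e_{I_l}|+|\nabla f_{I_l}|\big)
\le C\ep_l^{-1}|I_l|^{-1/2}c_{I_{l+1}} .
\]
Using (D1) and $|I_l|=2^l|I|$, we get
\[
|I|^{1/2}f_I^2|\nabla\pi_I|\le C\,\one_{\{\pi_I>0\}}
\sum_{l<L}\ep_l^{-2}2^{-l/2}c_{I_{l+1}}\quad\text{a.e.}
\]
By (D2), it follows that for $0<T\le\infty$,
\begin{equation}\label{two}
\sum_{|I|\le T}|I|^{1/2}\int f_I^2|\nabla\pi_I|\,dx\le C\omega(T),\qquad
\omega(T):=\sum_{l\ge0}\ep_l^{-2}2^{-l/2}\sum_{|J|\le2^{l+1}T}\int c_J\,dx .
\end{equation}
The function $\omega$ does not depend on $A$. By \eqref{cost} we have
$\omega\le CV_1$, and $\omega(T)\to0$ as $T\to0$.

\emph{Step 4: conclusion.} Fix $Z$. Let $x\in X_I$ with $\pi_I(x)=1$, and write
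$y=y_I$ and $J=I_L$. There are two cases.

Case 1: $|f_J-f_J(x)|>f_J(x)/10$ somewhere on the segment $[x,x+y]$. Since
$|y|^2\le4|J||Z|^2$, (D1) gives
\[
f_I(x)^2\le C|Z|^2\int_0^1|J|\,|\nabla f_J(x+sy)|^2\,ds .
\]
By (D2), the pair $(x,J)$ determines $I$, and $y$ depends only on $|J|$. So this
case contributes at most $C|Z|^2V_1$ to the sum in \eqref{shift}.

Case 2: $|f_J-f_J(x)|\le f_J(x)/10$ on the whole segment. By (D1), at each point
of the segment where $\pi_I>0$ we have
$f_I\ge(0.81/1.1)f_I(x)>0.7f_I(x)$. As $x\in X_I$, this forces $\pi_I(x+y)=0$.
So $\pi_I$ falls from $1$ to $0$ along the segment, and for almost every such $x$,
\[
f_I(x)^2\le C|y|\int_0^1\big(f_I^2|\nabla\pi_I|\big)(x+sy)\,ds .
\]
Here $|y|\le2A^{1/2}|I|^{1/2}|Z|$. By \eqref{two}, the intervals with $|I|\le T$
contribute at most $CA^{1/2}|Z|\,\omega(T)$ in this case.

For $|I|>T$ we use \eqref{large} with $a=1$. Combining these bounds with
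\eqref{tele}, \eqref{shift} and \eqref{one}, we obtain
\[
V_A\le CL^5V_1+CA^{1/2}\omega(T)+CT^{-n/2}\|\nu\|^2 .
\]
Since $L\le1+\log_2A$, the choice $T=\infty$ proves the first assertion. For the
second, divide by $A^{1/2}$, let $A\to\infty$, and then let $T\to0$.
\end{proof}

\section{Thermal capacity and the diffusion coefficient}

We now remove the dyadic system by averaging.

\begin{proposition}\label{JA}
If $J_1(\nu)<\infty$, then $J_A(\nu)\le C(n)A^{1/2}J_1(\nu)$ for $A\ge1$, and
$A^{-1/2}J_A(\nu)\to0$ as $A\to\infty$.
\end{proposition}

\begin{proof}
Choose $\kappa\in[1,2)$ with law $d\kappa/(\kappa\log2)$, and choose
$\beta_i\in\{0,1\}$, $i\in\mathbb Z$, uniformly, all independently. Let $\D_j$
consist of the intervals
\[
\kappa\Big([k2^{-j},(k+1)2^{-j})+\sum_{i>j}\beta_i2^{-i}\Big),\qquad k\in\mathbb Z .
\]
This is a dyadic system. For every measurable $\Phi\ge0$,
\[
\E\sum_{I\in\D}\Phi(I)=\frac1{\log2}\int_0^\infty\!\!\int_\R\Phi([t,t+T))\,dt\,\frac{dT}{T^2}.
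\]
Put $p=a|\xi|^2$. By Plancherel's theorem in $x$ and $t$, the mean $\E V_a$ is a
constant multiple of the integral of $|\widehat\nu|^2$ against
\[
\frac1{\tau^2}\int_0^\infty(e^{-pT}-e^{-2pT})\frac{1-\cos T\tau}{T^2}\,dT
=\frac1{2\tau^2}\int_p^{2p}\log\Big(1+\frac{\tau^2}{q^2}\Big)\,dq .
\]
Hence $\E V_a$ is comparable, with constants independent of $a$, to
\[
M_a(\nu):=(2\pi)^{-n-1}\iint\frac{a|\xi|^2}{\tau^2}
\log\Big(1+\frac{\tau^2}{a^2|\xi|^4}\Big)|\widehat\nu|^2\,d\xi\,d\tau .
\]
If $M_1(\nu)<\infty$, Proposition \ref{dyadic} and dominated convergence give
\begin{equation}\label{MA}
M_A(\nu)\le CA^{1/2}M_1(\nu),\qquad A^{-1/2}M_A(\nu)\to0 .
\end{equation}
Also $J_A\le M_A$, because $\log(1+s)\ge s/(1+s)$. It therefore suffices to prove
that $M_1(\nu)\le CJ_1(\nu)$.

For $s\ge0$ and $A\ge1$,
\[
\log(1+s)-\log(1+s/A^2)=\int_1^A\frac{2s}{b^2+s}\,\frac{db}b\le\frac{2s}{1+s}\log A .
\]
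Taking $s=\tau^2/|\xi|^4$, we find that
\[
M_1\le A^{-1}M_A+2(\log A)J_1 .
\]
Let $g$ be a mollification of $\nu$. Then $M_1(g)<\infty$, because the multiplier
in $M_1$ has integral $2\pi$ in $\tau$ for each $\xi\neq0$. By \eqref{MA},
\[
M_1(g)\le CA^{-1/2}M_1(g)+2(\log A)J_1(g).
\]
Fixing a large $A=A(n)$ gives $M_1(g)\le CJ_1(g)\le CJ_1(\nu)$. Fatou's lemma
finishes the proof.
\end{proof}

\section{Potentials for the porous medium equation}

We use the following facts from \cite{KL,BBGS}. A weak supersolution agrees
almost everywhere with an $m$-supercaloric function, and a continuous one is
itself $m$-supercaloric. If $u$ is $m$-supercaloric, then $\min(u,k)$ is a weak
supersolution for each $k>0$. An increasing limit of $m$-supercaloric functions is
$m$-supercaloric if it is finite on a dense set.

For $\alpha>0$ and $0\le G\in C_c^\infty(\R^{n+1})$, let $U[\alpha,G]$ be the
bounded solution of $u_t-\Delta u^m=G$ that equals $\alpha$ for very negative
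times. It is at least $\alpha$, so the equation is uniformly parabolic. Hence
$U[\alpha,G]$ is smooth and increases with $G$; see \cite{LSU,Va}.

\subsection{Construction of potentials}

\begin{lemma}\label{pen}
Let $0<\alpha<b$, and let $F$ be a compact subset of an open set $O$. There is
$0\le g\in C_c^\infty(O)$ such that
\[
U[\alpha,(b-\alpha)g]=\alpha+(b-\alpha)w,\qquad 0\le w\le1,\qquad
w\ge\tfrac34\ \text{ on }F .
\]
Moreover, $w(z)=\iint\Gamma^B(z,\zeta)g(\zeta)\,d\zeta$ for a smooth $B$ with
$m\alpha^{m-1}\le B\le mb^{m-1}$.
\end{lemma}

\begin{proof}
Take $\eta,\psi\in C_c^\infty(O)$ with values in $[0,1]$, such that $\eta=1$ on
$F$ and $\psi=1$ on $\supp\eta$. Solve
\[
u_t-\Delta u^m=k\psi\,(b-u),\qquad u=\alpha\ \text{ for very negative times}.
\]
The constants $\alpha$ and $b$ are a subsolution and a supersolution, so there is
a smooth solution between them. For large $k$, the function
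$\alpha+\frac34(b-\alpha)\eta$ is also a subsolution, and hence it lies below
$u$. Put $w=(u-\alpha)/(b-\alpha)$, $g=k\psi(1-w)$ and $B=mu^{m-1}$. Then
$w_t-\dv(B\nabla w)=g$, which gives the representation of $w$.
\end{proof}

\begin{lemma}\label{limit}
Let $0\le G_k\in C_c^\infty$ increase to $G\in L^1(\R^{n+1})$. Then
$u=\lim_kU[\alpha,G_k]$ is $m$-supercaloric, belongs to $L^m_\loc(\R^{n+1})$, and
solves $u_t-\Delta u^m=G$ in the sense of distributions.
\end{lemma}

\begin{proof}
Put $u_k=U[\alpha,G_k]$ and $M=\iint G$. Conservation of mass gives
$\int(u_k-\alpha)\,dx\le M$ at each time. Let $\lambda\ge4\alpha$ and
$h=\min\{1,(2u_k/\lambda-1)_+\}$. Then $|\{h(\cdot,t)\ne0\}|\le4M/\lambda$ for
each $t$. Testing the equation with $h$ gives
$\iint|\nabla h|^2\le CM\lambda^{-m}$. By the Faber--Krahn inequality on each time
slice,
\[
|\{u_k\ge\lambda\}|\le\iint h^2\le C(M/\lambda)^{2/n}M\lambda^{-m}.
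\]
So $u_k$ is bounded in $L^m_\loc$, and the lemma follows by monotone convergence.
\end{proof}

\subsection{The capacity of level sets}

\begin{proposition}\label{level}
Let $u\in L^m_\loc(D)$ be $m$-supercaloric, and let $D'\Subset D$. There is a
constant $C$ such that
\[
\cp_{\lambda^{m-1}}(K)\le C/\lambda
\]
for all $\lambda\ge1$ and all compact sets $K\subset D'\cap\{u>2\lambda\}$.
\end{proposition}

\begin{proof}
Let $u_k=\min(u,k)$, and let $\mu_k$ be its Riesz measure. For
$\phi\in C_c^\infty(D)$,
\begin{equation}\label{mass}
\int\phi\,d\mu_k=-\iint(u_k\phi_t+u_k^m\Delta\phi).
\end{equation}
Hence the measures $\mu_k$ are locally bounded, uniformly in $k$.

Put $A=\lambda^{m-1}$ and $v_0=u_{2\lambda}-u_\lambda\in[0,\lambda]$. Since
$u_{2\lambda}^m-u_\lambda^m=(\lambda+v_0)^m-\lambda^m$, we have
$\nabla v_0\in L^2_\loc$ and
\[
\partial_tv_0-\dv(B\nabla v_0)=\mu_{2\lambda}-\mu_\lambda,\qquad
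A\le B:=m(\lambda+v_0)^{m-1}\le CA .
\]
The functions $v_0$ and $\nabla v_0$ vanish a.e.\ outside $\{u>\lambda\}$. This
set meets each compact subset of $D$ in measure $O(\lambda^{-m})$. Mollify the
equation in space and time, multiply by the mollified $v_0$ times the square of a
cutoff function, and pass to the limit. On each compact subset of $D$ we obtain
\begin{equation}\label{cacc}
A\iint|\nabla v_0|^2\le C\lambda+CA\lambda^{2-m}\le C\lambda .
\end{equation}

Fix $\phi\in C_c^\infty(D)$ with $\phi=1$ near $\overline{D'}$, and set
$v=\phi v_0$. Then $v_t=\dv\mathbf F+\sigma$, where
\[
\mathbf F=\phi B\nabla v_0,\qquad
\sigma=\phi(\mu_{2\lambda}-\mu_\lambda)-B\nabla\phi\cdot\nabla v_0+\phi_tv_0 .
\]
By \eqref{cacc} and the Cauchy--Schwarz inequality,
\[
\iint B|\nabla\phi||\nabla v_0|\le CA(\lambda/A)^{1/2}\lambda^{-m/2}=C .
\]
Thus the total variation of $\sigma$ is at most $C$. Also, by \eqref{cacc},
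$\|A\nabla v-\mathbf F\|_{L^2}^2\le CA\lambda$.

As $u$ is lower semicontinuous, $v=\lambda$ near $K$. By (L1), $K$ carries a
measure of mass $\cp_A(K)$ whose backward potential is at most $1$. Let $g$ be a
mollification of this measure supported where $v=\lambda$, and let
$W=\Gamma_A^*g$. Then $0\le W\le1$, and $A\iint|\nabla W|^2\le\cp_A(K)$ by
\eqref{energy}. Therefore
\begin{align*}
\lambda\cp_A(K)=\iint v\,(-W_t-A\Delta W)
&=\int W\,d\sigma+\iint(A\nabla v-\mathbf F)\cdot\nabla W\\
&\le C+C\big(\lambda\cp_A(K)\big)^{1/2}.
\end{align*}
This proves that $\lambda\cp_A(K)\le C$.
\end{proof}

\subsection{Sets of capacity zero}

\begin{proposition}\label{null}
Let $K\subset\Omega\times(0,\infty)$ be compact. Then $\Cp_m(K)=0$ if and only if
$\cp(K)=0$.
\end{proposition}

\begin{proof}
Suppose that $\cp(K)=0$. Let $u\le1$ be a weak supersolution with Riesz measure
$\mu$. For $0<\delta<1$ let $\mu_\delta$ be the Riesz measure of
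$\min(u,\delta)$. Then
\[
\mu-\mu_\delta=\partial_tv-\dv\mathbf F,\qquad
v=(u-\delta)_+,\quad\mathbf F=\nabla(u^m-\delta^m)_+ ,
\]
and both $\nabla v$ and $\mathbf F$ are locally square integrable.

Let $W_j=\Gamma_1^*h_j$ be as in Lemma \ref{cut}, and let $\phi\ge0$ be a cutoff
function equal to $1$ near $K$. Then $W_j\to\one_K$ pointwise, and
$\nabla W_j\to0$ in $L^2$ by \eqref{energy}. Since $|K|=0$,
\[
\int\phi W_j\,d(\mu-\mu_\delta)=\iint\big(v\phi h_j-v\phi_tW_j
-\nabla(v\phi)\cdot\nabla W_j+\mathbf F\cdot\nabla(\phi W_j)\big)\longrightarrow0 .
\]
Thus $\mu(K)=\mu_\delta(K)$. By \eqref{mass}, $\mu_\delta(K)\le C\delta$ with $C$
independent of $\delta$. Hence $\mu(K)=0$, and so $\Cp_m(K)=0$.

Conversely, suppose that $\cp(K)>0$. If $|K|>0$, a small multiple of $\one_K$ is
an admissible source, so we may assume that $|K|=0$. Apply Lemma \ref{pen} with
$\alpha=1/2$, $b=1$, $F=K$ and open sets shrinking to $K$. This gives sources
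$g_j$. By \eqref{aronson}, there is an $a$ independent of $j$ such that
$\Gamma_ag_j\ge c$ on $K$. By (L1) and (L2), $K$ carries a measure $\nu\neq0$ with
$\Gamma_a^*\nu\le1$. So
\[
\iint g_j\ge\int\Gamma_ag_j\,d\nu\ge c\|\nu\| .
\]

Let $u_j$ solve $u_t-\Delta u^m=g_j/2$ in $\Omega\times(0,\infty)$ with zero
initial and lateral values \cite{Va}. By comparison,
$u_j\le U[1/2,g_j/2]\le1$. Testing with a cutoff function bounds $\iint g_j$, and
testing with $u_j^m$ then bounds $\nabla u_j^m$ in $L^2$. By the interior H\"older
estimates for \eqref{pme}, a subsequence converges locally uniformly off $K$, and
hence almost everywhere. The limit is a weak supersolution, is at most $1$, and
has zero initial and lateral values. Its Riesz measure is a weak limit of
$g_j/2$, so it is nonzero and supported in $K$. Hence $\Cp_m(K)>0$.
\end{proof}

\section{A polar set of positive capacity}

In this section $m>3$. We fix a large integer $k_0=k_0(n,m)$, and for $k\ge k_0$
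we put
\[
\lambda_k=2^k,\qquad A_k=\lambda_k^{m-1},\qquad N_k=k^22^k,\qquad
i_{k_0}=0,\qquad i_{k+1}=i_k+N_k .
\]
The integers $i$ with $i_k\le i<i_{k+1}$ form \emph{block} $k$. Let $s_0=1$, and
for $i$ in block $k$ set
\[
\delta_i=kA_k^{-1/2},\qquad s_{i+1}=\tfrac12(1-\delta_i)s_i,\qquad T_i=s_i^2/A_k .
\]
For large $k_0$ we have $\delta_i\le1/2$. Clearly $T_{i+1}\le T_i/4$. The
assumption $m>3$ enters only through
\begin{equation}\label{m3}
\sum_i\delta_i=\sum_{k\ge k_0}k^3\,2^{k(3-m)/2}<\infty .
\end{equation}

A \emph{piece} of generation $i$ is a set $S=Q_S\times\{t_S\}$, where $Q_S$ is a
closed cube of side $s_i$. We begin with $[0,1]^n\times\{0\}$. The children of a
piece $S$ of generation $i$ lie over the $2^n$ corner cubes of $Q_S$ of side
$s_{i+1}$. These cubes are at distance at least $\delta_is_i$ from each other. The
$2^{n-1}$ children with the smaller first coordinate are \emph{early} and are
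placed at time $t_S$. The others are \emph{late} and are placed at time
$t_S+T_i$. Consequently, the early children and their descendants have times in
$[t_S,t_S+\frac13T_i]$, while the late children and their descendants have times
in $[t_S+T_i,t_S+\frac43T_i]$.

To a piece $S$ of generation $i$ we attach the boxes
\[
R(S)=3Q_S\times[t_S-3T_i,t_S+3T_i],\qquad
\widetilde R(S)=\operatorname{int}(4Q_S)\times(t_S-4T_i,t_S+4T_i),
\]
where the cubes are dilated about their centres. If $S'$ descends from $S$ and is
at least three generations below it, then
\begin{equation}\label{nest}
\widetilde R(S')\subset\tfrac32Q_S\times
\big[t_{S'}-\tfrac1{16}T_i,\ t_{S'}+\tfrac1{16}T_i\big]\subset R(S).
\end{equation}

Let $\mathcal S_{k_0}$ consist of the initial piece. Let $\mathcal S_{k+1}$
consist of those pieces of generation $i_{k+1}$ that descend from a piece in
$\mathcal S_k$ by a chain in which at least $N_k/4$ of the $N_k$ steps are early.
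Define
\[
K_k=\bigcup_{S\in\mathcal S_k}R(S),\qquad K=\bigcap_kK_k .
\]
The sets $K_k$ are compact, and they decrease by \eqref{nest}.

\begin{lemma}\label{pos}
$\cp(K)>0$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be $n$-dimensional Lebesgue measure on the pieces in $\mathcal S_k$.
In $N$ fair trials, fewer than $N/4$ successes occur with probability at most
$e^{-N/8}$. So by \eqref{m3},
\[
\|\nu_k\|\ge\prod_i(1-\delta_i)^n\prod_{j\ge k_0}(1-e^{-N_j/8})>0,
\]
and this bound does not depend on $k$.

Let $(x,t)$ and $(y,s)$ lie in different pieces of $\mathcal S_k$. Suppose that
their last common ancestor has generation $l$, with $l$ in block $j$. Then
\[
|x-y|\ge\delta_ls_l=j\sqrt{T_l},\qquad|t-s|\le\tfrac43T_l .
\]
The function $\Gamma_1(\xi,\cdot)$ increases on $(0,|\xi|^2/2n)$. So for large
$k_0$ we have $\Gamma_1(x-y,t-s)\le\Gamma_1(x-y,\frac43T_l)$. The cubes of the
pieces are disjoint, so for fixed $(x,t)$ and $l$ these points $(y,s)$ contribute
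at most
\[
\int_{|\xi|\ge j\sqrt{T_l}}\Gamma_1(\xi,\tfrac43T_l)\,d\xi\le Ce^{-cj^2}
\]
to $\Gamma_1\nu_k(x,t)$. The piece containing $(x,t)$ contributes nothing.
Therefore
\[
\Gamma_1\nu_k\le M:=C\sum_jN_je^{-cj^2}<\infty\quad\text{on }\supp\nu_k .
\]

The measure $\nu_k$ lives on finitely many time slices. Between them the spatial
supremum of $\Gamma_1\nu_k$ does not increase. At each of them the potential is
raised by $1$ on the pieces in that slice and is unchanged elsewhere. Hence
$\Gamma_1\nu_k\le M+1$ everywhere. Thus $\cp(K_k)\ge\|\nu_k\|/(M+1)$, and the
lemma follows from (L1).
\end{proof}

\begin{lemma}\label{blow}
Let $\alpha=2\lambda_{k_0}$. There is an increasing sequence
$0\le G_k\in C_c^\infty$, $k\ge k_0$, with $\sup_k\iint G_k<\infty$, such that
$U[\alpha,G_k]\ge2\lambda_k$ on $K_k$.
\end{lemma}

\begin{proof}
Take $G_{k_0}=0$, and suppose that $G_k$ has been constructed. Fix
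$S\in\mathcal S_k$ and write $i=i_k$. Let $F$ and $O$ be the unions of $R(S')$ and
of $\widetilde R(S')$, respectively, over the descendants $S'\in\mathcal S_{k+1}$
of $S$. Apply Lemma \ref{pen} to $F$ and $O$ with the levels $\lambda_k$ and
$5\lambda_k$. We obtain $g_S$, $w$ and $B$ with
\[
\widetilde u:=U[\lambda_k,4\lambda_kg_S]=\lambda_k(1+4w),\qquad
\widetilde u\ge2\lambda_{k+1}\ \text{ on }F,\qquad A_k\le B\le CA_k .
\]
The constants in this proof depend only on $n$ and $m$.

\emph{Step 1: the mass of $g_S$.} Let $\sigma$ be the uniform probability measure
on the centres of all the descendants of $S$ of generation $i_{k+1}$. Take
$\zeta\in\widetilde R(S')$, where $S'\in\mathcal S_{k+1}$ descends from $S$.
Consider an early step, from generation $l$ to $l+1$, in the chain from $S$ to
$S'$, with $l\le i_{k+1}-3$. There are at least $N_k/4-2\ge N_k/8$ such steps.

Let $E_l$ be the set of centres that descend from the late children of the
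ancestor of $S'$ of generation $l$. The sets $E_l$ are disjoint, and
$\sigma(E_l)=\frac12\,2^{-n(l-i)}$. By \eqref{nest}, each $z\in E_l$ is later than
$\zeta$ by an amount between $T_l/2$ and $2T_l$, and is at spatial distance at
most $Cs_l$ from it. Since $A_kT_l=s_l^2$, the lower bound in \eqref{aronson}
gives
\[
\Gamma^B(z,\zeta)\ge cs_l^{-n}\ge c\,2^{n(l-i)}s_i^{-n}.
\]
Summing over these steps, we get
$\int\Gamma^B(z,\zeta)\,d\sigma(z)\ge cN_ks_i^{-n}$ for all $\zeta\in O$. Hence
\begin{equation}\label{small}
1\ge\int w\,d\sigma\ge cN_ks_i^{-n}\iint g_S .
\end{equation}

\emph{Step 2: localization.} By \eqref{nest}, $w=0$ on the bottom of $R(S)$. The
lateral boundary of $R(S)$ is at spatial distance at least $s_i/2$ from $O$. The
upper bound in \eqref{aronson} gives $\Gamma^B((x,t),(y,s))\le C|x-y|^{-n}$. So on
the lateral boundary, \eqref{small} yields
\[
w\le Cs_i^{-n}\iint g_S\le C/N_k\le\tfrac14 ,
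\]
provided that $k_0$ is large. Thus $\widetilde u\le2\lambda_k$ on the parabolic
boundary of $R(S)$.

\emph{Step 3: the induction.} Put
$G_{k+1}=G_k+4\lambda_k\sum_{S\in\mathcal S_k}g_S$. On each box $R(S)$ we have
$U[\alpha,G_{k+1}]\ge U[\alpha,G_k]\ge2\lambda_k$, and also
$G_{k+1}\ge4\lambda_kg_S$. By Step 2 and the comparison principle,
$U[\alpha,G_{k+1}]\ge\widetilde u$ in $R(S)$. Hence
$U[\alpha,G_{k+1}]\ge2\lambda_{k+1}$ on $K_{k+1}$.

Finally, the cubes $Q_S$, $S\in\mathcal S_k$, have total volume at most $1$. So by
\eqref{small},
\[
\iint(G_{k+1}-G_k)\le C\lambda_k/N_k=Ck^{-2},
\]
which is summable.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{lin}}

\begin{proof}[Proof of the lower bounds in Theorem \ref{lin}]
Assume that $\cp(K)>0$. Choose $\nu$ supported in $K$ with $\Gamma_1\nu\le1$ and
$\|\nu\|\ge\cp(K)/2$. By Lemma \ref{encap},
\[
J_1(\nu)\le\|\nu\|,\qquad\cp_A(K)\ge\frac{\|\nu\|^2}{4J_A(\nu)} .
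\]
Proposition \ref{JA} now gives \eqref{half}, and also
$A^{1/2}\cp_A(K)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The first statement is Proposition \ref{null}. For the second, let
$\cp(K)=0$ and fix $k\ge1$. By \eqref{aronson}, there are $a_k$ and $C_k$ such
that $\Gamma_{a_k}\le C_k\Gamma^B$ whenever $m\le B\le m(2k)^{m-1}$. By Lemma
\ref{cut}, there is $h\ge0$ with $\iint h\le2^{-k}/(2kC_k)$ and
$\Gamma^*_{a_k}h=1$ on an open set $O\supset K$. Apply Lemma \ref{pen} to $F=K$
and this $O$, with the levels $1$ and $2k$. The resulting $g_k$ and $w$ satisfy
\[
\iint g_k=\iint g_k\,\Gamma_{a_k}^*h=\iint h\,\Gamma_{a_k}g_k
\le C_k\iint hw\le\frac{2^{-k}}{2k},
\]
and $U[1,(2k-1)g_k]\ge k$ on $K$. Lemma \ref{limit}, applied to
$G_k=\sum_{j\le k}(2j-1)g_j$, shows that $K$ is $m$-polar.

(ii) Let $K$ be $m$-polar. By Proposition \ref{level} with $A=\lambda^{m-1}$,
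\begin{equation}\label{nec}
\cp_A(K)\le CA^{-1/(m-1)}\qquad\text{for all }A\ge1 .
\end{equation}
If $m\le3$, then $A^{1/2}\cp_A(K)$ stays bounded as $A\to\infty$. By the part of
Theorem \ref{lin} already proved, $\cp(K)=0$.

(iii) Let $K$ be the set of Section 6. It has positive capacity by Lemma
\ref{pos}. By Lemmas \ref{blow} and \ref{limit}, the function
$u=\lim_kU[\alpha,G_k]$ has all the stated properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{lin}]
Given $\gamma<1/2$, choose $m>3$ with $1/(m-1)>\gamma$. The set $K$ of Theorem
\ref{main}(iii) has $\cp(K)>0$ and satisfies \eqref{nec}. Hence
$A^\gamma\cp_A(K)\to0$.
\end{proof}

\begin{remark}
Let $u\in L^m_\loc(D)$ be $m$-supercaloric and let $D'\Subset D$. Proposition
\ref{level} and \eqref{half} give the quantitative bound
\[
\cp(K)\le C\lambda^{(m-3)/2}\qquad
\text{for compact }K\subset D'\cap\{u>2\lambda\},\quad\lambda\ge1 .
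\]
If $m\le3$, the whole set $\{u=\infty\}$ is polar for the heat equation. Indeed,
its compact subsets have zero thermal capacity by Theorem \ref{main}(ii), and
Borel sets are capacitable \cite{Wa}.
\end{remark}

\end{document}
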